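\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\spn}[1]{\langle #1\rangle}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Degree of Irrationality of a Product of Two Very General Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the degree of irrationality of a product of two very general complex curves of even genera $g_1,g_2\geq 6$ is the product of their gonalities. For genera $g_1,g_2\geq 6$ of any parity we obtain the lower bound $(g_1+2)(g_2+2)/4-1$, which is asymptotically sharp. The bounds hold for dominant rational maps to any surface with $p_g=q=0$. The proof studies the conditions that two fibers of the map impose on holomorphic $2$-forms, by following the fibers under Schiffer variations of the curves.
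\end{abstract}

\maketitle

\section{Introduction}

In this paper we compute the degree of irrationality of a product of two very general curves of even genus, and we determine it asymptotically in all genera. We work over $\CC$. The \textbf{degree of irrationality} $\irr(X)$ of a surface $X$ is the least degree of a dominant rational map $X\dashrightarrow\PP^2$. Let $C_1$ and $C_2$ be smooth projective curves of genera $g_1$ and $g_2$, and set $X=C_1\times C_2$. Taking a pencil on each factor shows that $\irr(X)\leq\gon(C_1)\gon(C_2)$.

\begin{maintheorem}[Multiplicativity in even genus]\label{even}
Let $g_1,g_2\geq 6$ be even, and let $(C_1,C_2)$ be a very general point of $M_{g_1}\times M_{g_2}$. Then
\[\irr(C_1\times C_2)=\gon(C_1)\gon(C_2)=\Big(\frac{g_1}{2}+1\Big)\Big(\frac{g_2}{2}+1\Big).\]
\end{maintheorem}

\noindent We deduce this from an inequality that holds for either parity.

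\begin{maintheorem}\label{all}
Let $g_1,g_2\geq 6$, let $(C_1,C_2)$ be very general, and let $Y$ be a smooth projective surface with $p_g=q=0$. Every dominant rational map $f:C_1\times C_2\dashrightarrow Y$ satisfies
\[\deg f\geq\frac{(g_1+2)(g_2+2)}{4}-1,\]
and the inequality is strict if $g_1$ or $g_2$ is even.
\end{maintheorem}

\noindent Thus the ratio of $\irr(C_1\times C_2)$ to $\gon(C_1)\gon(C_2)$ tends to $1$ as both genera tend to infinity.

Lower bounds for the degree of irrationality usually come from Mumford's trace argument \cite{Mum68}, which shows that a general fiber of $f$ fails to impose independent conditions on the canonical series. This method has been applied to symmetric squares of curves \cite{Bas12} and to hypersurfaces \cite{BDELU17}. For products, Chen and Martin proved that $\irr(C_1\times C_2)=\gon(C_1)\gon(C_2)$ when the curves satisfy a mild genericity condition and their genera are large compared with their gonalities. They also treated products of hyperelliptic curves \cite{CM23}. A curve with general moduli has gonality about half its genus, so these results do not reach it, and products of curves appear among the open problems of the survey \cite{CM26}. The published lower bounds that we know for very general curves are linear in the genera. Multiplicativity can fail: Lee \cite{Lee26}, and independently Huang, Jiang and Yang \cite{HJY26}, showed that a product of two elliptic curves has degree of irrationality $3$.

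\subsection{Forms vanishing on two fibers}
Let $d=\deg f$. We say that $f$ is \textbf{scattered} if both projections of $X$ are injective on a general fiber $Z_y$ of $f$. Theorem \ref{all} reduces easily to this case. Set
\[\ell=\lfloor g_2/2\rfloor-1.\]
Choose a point $y'\in Y$, then a point $y\in Y$, and then points $Q_1,\dots,Q_\ell\in C_2$, each choice being general with respect to the earlier ones. Write $K_i$ for the canonical bundle of $C_i$ and $Z=Z_y\cup Z_{y'}$. We study the restriction map
\[\rho:H^0(K_1)\otimes H^0(K_2-Q_1-\dots-Q_\ell)\longrightarrow H^0(K_X|_Z)\cong\CC^{2d}.\]

\begin{maintheorem}\label{rank}
In the setting of Theorem \ref{all}, if $f$ is scattered, then $\rank\rho\geq g_1(g_2+2)/2$.
\end{maintheorem}

\noindent Since the curves are very general, $f$ deforms with them. Along a Schiffer variation centered at a point $P$, the $1$-forms vanishing at $P$ extend to first order, and the trace argument then gives linear conditions on the kernel of $\rho$. We show that if these conditions were dependent, their poles would produce a correspondence between $C_1$ and $C_2$ of small degree.

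The use of the trace argument in the directions of moduli is due to Voisin \cite{Voi94}. Green and Griffiths evaluated the resulting infinitesimal invariants on Schiffer variations in order to study a zero-cycle on the square of a general curve \cite{GG03}.

\subsection{Relations supported on two fibers}
The trace argument also produces linear relations among the $2d$ conditions. These account for the terms of lower order in Theorem \ref{all}.

\begin{maintheorem}\label{corank}
In the setting of Theorem \ref{all}, if $f$ is scattered, then $\dim\coker\rho\geq 2\ell+3$.
\end{maintheorem}

\noindent It is easy to find $2\ell+2$ relations. The last one, which is needed for the equality in Theorem \ref{even}, comes from a calculation with cross-ratios.

\begin{remark}
We do not determine the exact value when one of the genera is odd. In that case the bound of Theorem \ref{all} differs from $\gon(C_1)\gon(C_2)$ by at most $(g_1+g_2+9)/4$.
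\end{remark}

\noindent In \S\ref{sec curves} we collect facts on very general curves and reduce to scattered maps. In \S\ref{sec schiffer} we derive the trace identities. Theorem \ref{rank} is proved in \S\ref{sec rank} and Theorem \ref{corank} in \S\ref{sec corank}. The two estimates are added in \S\ref{sec final} to give Theorems \ref{even} and \ref{all}.

\section{Very General Curves and their Products}\label{sec curves}

We keep the hypotheses of Theorem \ref{all} throughout, and write $\gamma_i=\gon(C_i)$ and $V_i=H^0(K_i)^*$. The \textbf{span} $\spn{D}\subset V_i$ of an effective divisor $D$ on $C_i$ is the annihilator of $H^0(K_i-D)$. A point $x\in C_i$ spans a line, and we say that a subspace of $V_i$ contains $x$ if it contains this line. Once a local coordinate is chosen, we also write $x$ for the vector of $V_i$ given by evaluation at $x$.

We use the following standard properties of a very general pair of curves.
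\begin{enumerate}[(G1)]
\item Every line bundle $L$ on $C_i$ satisfies $h^0(L)\,h^0(K_i-L)\leq g_i$, and $\gamma_i=\lceil g_i/2\rceil+1$ \cite[Chapter V]{ACGH85}.
\item If $g_i$ is even, then $C_i$ has finitely many pencils $|A|$ of degree $\gamma_i$. Each is complete and basepoint free, and satisfies $H^0(K_i-2A)=0$. The vanishing follows from the Gieseker--Petri theorem \cite{Gie82} and the basepoint free pencil trick.
\item The Jacobians $J(C_i)$ are simple \cite{Koi76}, we have $\Hom(J(C_1),J(C_2))=0$, and the curves have no nontrivial automorphisms.
\end{enumerate}
By Riemann--Roch, any $\gamma_i-1$ distinct points of $C_i$ are independent in $V_i$, and $\gamma_i$ distinct points are dependent only if their sum moves in a pencil. In the situation of (G2), two distinct members of $|A|$ have spans of dimension $g_i/2$ whose sum is $V_i$. These spans therefore meet only in zero.

\subsection{Correspondences and fibers}
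The next observation is classical. See \cite{LM23} for a systematic study of the degrees of correspondences.

\begin{lemma}\label{correspondence}
An irreducible curve $\Gamma\subset X$ that dominates both factors has degree at least $\gamma_2$ over $C_1$.
\end{lemma}

\begin{proof}
If the degree is $k$, then $\Gamma$ defines a nonconstant map $C_1\to\Sym^k(C_2)$. By (G3), its composition with the Abel--Jacobi map is constant. Its image thus lies in a linear series of degree $k$ and positive dimension.
\end{proof}

\begin{lemma}\label{reduction}
We have $d\geq\max(\gamma_1,\gamma_2)$. If $f$ is not scattered, then $d\geq\gamma_1\gamma_2$.
\end{lemma}

\begin{proof}
Let $X_1\subset C_1\times Y$ be the closure of the image of $X$. Let $m$ and $k$ be the degrees of $X\dashrightarrow X_1$ and $X_1\to Y$, so that $d=mk$. The fibers of $X_1\to Y$ define a nonconstant map $Y\dashrightarrow\Sym^k(C_1)$. Its image lies in a linear series because $q(Y)=0$, and hence $k\geq\gamma_1$.

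The integer $m$ is the degree of $\{P\}\times C_2$ over its image in $Y$, for general $P$. If $m>1$, this image is rational because $J(C_2)$ is simple, and so $m\geq\gamma_2$. If $m=1$, the first projection is injective on a general fiber of $f$. The same argument applies with the factors exchanged.
\end{proof}

\noindent Choose a smooth projective surface $\widetilde X$ and a birational morphism $\widetilde X\to X$ that resolves $f$. For general $y\in Y$, the fiber of $\widetilde X\to Y$ consists of $d$ points, at which the maps to $X$ and to $Y$ are local isomorphisms. We identify this fiber with $Z_y\subset X$ and write its points as $z=(a_z,b_z)$.

\begin{lemma}\label{directions}
Suppose that $f$ is scattered. For general $y$, the lines $df(0\oplus T_{b_z}C_2)\subset T_yY$, with $z\in Z_y$, are not all equal.
\end{lemma}

\begin{proof}
Equality of the lines is a closed condition, so suppose that it holds for all general $y$. Take two local inverses $z(y)$ and $z'(y)$ of $f$. The corresponding lines are the kernels of $da_z$ and $da_{z'}$, so $a_z$ and $a_{z'}$ have the same level curves. Then $f$ maps $\{a_z\}\times C_2$ and $\{a_{z'}\}\times C_2$ birationally onto the same curve. The resulting automorphism of $C_2$ takes $b_z$ to $b_{z'}\neq b_z$, which contradicts (G3).
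\end{proof}

\subsection{Deforming the map}
Let $\mathcal C_i\to B_i$ be the Kuranishi family of $C_i$. Set $B=B_1\times B_2$ and $\mathcal X=\mathcal C_1\times\mathcal C_2$, and let $0\in B$ be the origin.

\begin{lemma}\label{spread}
After shrinking $B$, the diagram $X\leftarrow\widetilde X\to Y$ extends to a diagram $\mathcal X\leftarrow\widetilde{\mathcal X}\to\mathcal Y$ of smooth proper holomorphic families over $B$.
\end{lemma}

\begin{proof}
Let $M$ be the product of the moduli spaces of curves of genera $g_1$ and $g_2$ with symplectic level $3$ structure, over $\overline{\mathbb Q}$. Our pair is very general, so it defines a point of $M(\CC)$ lying on no proper $\overline{\mathbb Q}$-subvariety. The diagram is defined over a finitely generated extension of $\overline{\mathbb Q}(M)$ inside $\CC$. It is therefore the fiber, at a $\overline{\mathbb Q}$-generic complex point, of a diagram of smooth proper families over a variety $M'$ dominating $M$. The map $M'\to M$ is smooth at that point. Pull back the families by a local holomorphic section through it.
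\end{proof}

\section{Schiffer Variations and Traces}\label{sec schiffer}

We identify $T_0B_i=H^1(T_{C_i})$ with $H^0(2K_i)^*$. For a point $P\in C_i$ with a local coordinate, the \textbf{Schiffer vector} $\xi_P\in T_0B_i\subset T_0B$ is evaluation at $P$, and $P$ is its \textbf{center}. Schiffer vectors with distinct centers are not proportional. The functions of $P$ considered below are really sections of line bundles. We write them in local trivializations, which does not affect the orders of their zeros and poles.

By Serre duality, $\xi_P$ maps to zero in $H^1(T_{C_i}(P))$. It therefore lifts to a vector field $\tilde\xi_P$ on $\mathcal C_i$ along $C_i$ which is holomorphic away from $P$, and which near $P$ is the sum of a holomorphic field and a section of $T_{C_i}(P)$. The lift is unique because $H^0(T_{C_i}(P))=0$. We regard it as a vector field on $\mathcal X$ along $X$, with zero component in the other factor.

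\subsection{Velocities}
Let $y\in Y$ be general, and choose a local section of $\mathcal Y\to B$ through $y$. Each $z\in Z_y$ then extends to a local section of $\mathcal X\to B$, again denoted by $z$. Let $\xi$ be a Schiffer vector whose center is not a coordinate of $z$. The \textbf{velocity} of $z$ along $\xi$ is
\[\dot z(\xi)=dz(\xi)-\tilde\xi(z)\in T_zX=T_{a_z}C_1\oplus T_{b_z}C_2.\]
For $P\in C_1$ and $Q\in C_2$ we write
\[\dot z(\xi_P)=\big(\alpha_z(P),\beta^0_z(P)\big),\qquad \dot z(\xi_Q)=\big(\alpha^0_z(Q),\beta_z(Q)\big).\]

\begin{lemma}\label{velocity}
All four components are meromorphic quadratic differentials in the center. The components $\alpha_z^0$ and $\beta_z^0$ are holomorphic. The component $\alpha_z$ has a simple pole at $a_z$, the component $\beta_z$ has a simple pole at $b_z$, and neither has any other pole.
\end{lemma}

\begin{proof}
The curve $C_2$ is constant along $B_1$. Hence $\beta_z^0(P)$ is the value at $\xi_P$ of a fixed linear form on $H^0(2K_1)^*$, so it is a holomorphic quadratic differential.

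Put $a=a_z$. The Kodaira--Spencer map of the pointed curve $(C_1,a)$ along $B_1$ is a linear section
\[\sigma:H^1(T_{C_1})\longrightarrow H^1(T_{C_1}(-a))=H^0(2K_1+a)^*\]
of the forgetful map. The lifts of $\xi_P$ to $H^1(T_{C_1}(-a))$ form a torsor under $T_aC_1$, which acts by moving the marked point. For $P\neq a$, evaluation at $P$ is the unique lift that maps to zero in $H^1(T_{C_1}(P-a))$. It is thus the class of the deformation in which the marked point follows $\tilde\xi_P$. Consequently, its difference with $\sigma(\xi_P)$ is $\pm\alpha_z(P)\in T_aC_1$.

Pair this difference with a section $s\in H^0(2K_1+a)$ that has a pole at $a$. We find that $\alpha_z$ is a nonzero constant multiple of $s-\sigma^*s$, where $\sigma^*s\in H^0(2K_1)$. The assertions about $\alpha_z^0$ and $\beta_z$ follow by symmetry.
\end{proof}

\subsection{Trace identities}
For $\partial\in T_yY$, set $\dot z(\partial)=(df_z)^{-1}(\partial)$. The space
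\[\Pi_y=\bigoplus_{z\in Z_y}\textstyle\bigwedge^2T_zX\]
is dual to $H^0(K_X|_{Z_y})$. Let $\ev:\Pi_y\to V_1\otimes V_2$ be the transpose of restriction. If each of $\xi$ and $\xi'$ is a Schiffer vector or an element of $T_yY$, we define
\[J_y(\xi,\xi')=\big(\dot z(\xi)\wedge\dot z(\xi')\big)_{z\in Z_y}\in\Pi_y.\]
The following is the form of the argument of \cite{Mum68,Voi94} that we need.

\begin{proposition}\label{trace}
Let $\xi$ and $\xi'$ be as above. For $i=1,2$, let $\omega_i\in H^0(K_i)$ vanish at those centers of $\xi$ and $\xi'$ that lie on $C_i$.
\begin{enumerate}
\item If $\xi'\in T_yY$, then $\ev J_y(\xi,\xi')$ annihilates $\omega_1\otimes\omega_2$.
\item If both vectors are Schiffer vectors and $y'$ is another general point of $Y$, then $\ev J_y(\xi,\xi')-\ev J_{y'}(\xi,\xi')$ annihilates $\omega_1\otimes\omega_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S\subset B$ be a smooth germ whose tangent space is spanned by the Schiffer vectors among $\xi$ and $\xi'$. Restrict the families to $S$. Let $\tilde\omega_i$ be the section of $\Omega^1_{\mathcal X_S}|_X$ that agrees with the pullback of $\omega_i$ on $T_X$ and vanishes on the lifts of these Schiffer vectors. It is holomorphic. Indeed, locally each lift differs from a holomorphic lift by a section of $T_{C_j}(P)$, where $P\in C_j$ is its center. On such a section $\omega_j$ is holomorphic, because $\omega_j(P)=0$, and the other form is zero.

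Pull back $\tilde\omega_1\wedge\tilde\omega_2$ to $\widetilde{\mathcal X}_S$ along $\widetilde X$. The map $\widetilde{\mathcal X}_S\to\mathcal Y_S$ is finite near all but finitely many points of $Y$. For a finite surjective map of manifolds, the trace preserves holomorphic forms and is linear over the functions on the target \cite{Gri76}. It therefore applies to forms given only along the central fiber. With Hartogs' theorem, we obtain a global section $\tau$ of $\Omega^2_{\mathcal Y_S}|_Y$.

This bundle has a filtration with graded pieces $\bigwedge^2T_0^*S\otimes\mathcal O_Y$, $T_0^*S\otimes\Omega^1_Y$ and $\Omega^2_Y$. As $p_g(Y)=q(Y)=0$, the form $\tau$ is pulled back from $\bigwedge^2T_0^*S$. Now lift the Schiffer vectors to $T_y\mathcal Y_S$ by the chosen section. By construction, $\tau_y(\xi,\xi')$ is the pairing of $\ev J_y(\xi,\xi')$ with $\omega_1\otimes\omega_2$. Both assertions follow.
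\end{proof}

\section{Forms Vanishing on Two Fibers}\label{sec rank}

In this section and the next, $f$ is scattered. We take $y'$ and then $y$ general, so that the $2d$ points of $Z=Z_y\cup Z_{y'}$ have distinct first coordinates and distinct second coordinates.

\subsection{The functions $\mu$ and $\theta$}
Choose $\partial\in T_yY$ such that $\dot z(\partial)$ has nonzero second component for all $z\in Z_y$. By Proposition \ref{trace}(1), there is a rational $V_2$-valued function $\mu$ on $C_1$ with
\begin{equation}\label{mu}
\ev J_y(\xi_P,\partial)=P\otimes\mu(P).
\end{equation}
By Lemma \ref{velocity}, the left side has a simple pole at $a_z$ for each $z\in Z_y$, with residue a nonzero multiple of $a_z\otimes b_z$. Hence $\mu$ defines a morphism $[\mu]$ from $C_1$ to the space of lines in $V_2$, and
\begin{equation}\label{values}
[\mu](a_z)=\spn{b_z}\qquad\text{for }z\in Z_y.
\end{equation}
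We define $\mu'$ in the same way from $y'$, and fix it before choosing $y$.

\begin{lemma}\label{independent}
For general $y$ and all but finitely many $P\in C_1$, the vectors $\mu(P)$ and $\mu'(P)$ are independent. If $g_2$ is even, then moreover they do not both lie in the span of a member of a pencil of degree $\gamma_2$.
\end{lemma}

\begin{proof}
Let $\Gamma_0\subset X$ be the set of $(P,Q)$ with $[\mu'](P)=\spn{Q}$. If $g_2$ is even and $|A|$ is a pencil of degree $\gamma_2$, let $\Gamma_A$ be the set of $(P,Q)$ such that $[\mu'](P)$ and $Q$ lie in the span of a common member of $|A|$. These sets are closed. They are finite over $C_1$, since a line lies in the span of at most one member of $|A|$. By (G2) there are finitely many of them, so $Z_y$ avoids them all for general $y$.

Each of the finitely many ways in which the lemma could fail is a closed condition on the pair of lines $[\mu](P)$, $[\mu'](P)$. If one of them held for infinitely many $P$, it would hold at $P=a_z$ for $z\in Z_y$. By \eqref{values}, this would put $z$ on $\Gamma_0$ or on some $\Gamma_A$.
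\end{proof}

\noindent Next, for $P\in C_1$ and $Q\in C_2$, consider
\begin{align*}
T(P,Q)&=\ev J_y(\xi_P,\xi_Q)-\ev J_{y'}(\xi_P,\xi_Q)\\
&=\sum_{z\in Z}\pm\big(\alpha_z(P)\beta_z(Q)-\alpha_z^0(Q)\beta_z^0(P)\big)\,a_z\otimes b_z.
\end{align*}
By Proposition \ref{trace}(2), this tensor lies in $\spn P\otimes V_2+V_1\otimes\spn Q$. We may thus define $\theta(P,Q)\in V_2/\spn Q$ by
\begin{equation}\label{theta}
T(P,Q)\equiv P\otimes\theta(P,Q)\pmod{V_1\otimes\spn Q}.
\end{equation}
Up to a twist, $\theta$ is a rational section of the vector bundle on $X$ with fibers $V_2/\spn Q$.

\begin{lemma}\label{poles}
The section $\theta$ is regular away from the curves $\{a_z\}\times C_2$. Along such a curve it has a simple pole, whose residue is a nonzero constant multiple of $\beta_z(Q)\,b_z$ modulo $\spn Q$.
\end{lemma}

\begin{proof}
The image of $b_z$ in $V_2/\spn Q$ vanishes at $Q=b_z$, and this cancels the pole of $\beta_z$. By Lemma \ref{velocity}, the only poles of $T$ modulo $V_1\otimes\spn Q$ are therefore those of the $\alpha_z$. The residue at $P=a_z$ is a nonzero multiple of $a_z\otimes\beta_z(Q)\,b_z$, because the points $a_z$ are distinct. Since the vector $P$ never vanishes, the lemma follows from \eqref{theta}.
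\end{proof}

\subsection{Lifting $\theta$}
A \textbf{lift} of $\theta$ is a rational $V_2$-valued function on $X$ that reduces to $\theta$ modulo $\spn Q$. The residues of $\theta$ constrain the subspaces in which a lift can take its values.

\begin{proposition}\label{points}
Let $E\subset V_2\otimes\mathcal O_{C_1}$ be a subbundle of rank at most $g_2-2$. Suppose that $\theta$ has a lift $e$ with $e(P,Q)\in E_P$. Then $E_P$ contains at least $\gamma_2$ distinct points of $C_2$, for general $P$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the union of the polar curves of $e$ that dominate $C_1$. At a general point of such a curve, $\theta$ is regular. The leading coefficient of $e$ along the curve is thus a nonzero vector of $E_P\cap\spn Q$. Hence $E_P$ contains $Q$ whenever $(P,Q)\in\Gamma$.

We claim that $Z\subset\Gamma$. Let $z=(a,b)\in Z$, and let $x$ be a local coordinate at $a$. Suppose that $e$ has a pole of order $k\geq2$ along $\{a\}\times C_2$. Then $x^k\theta$ vanishes along this curve, so the restriction of $x^ke$ is a nonzero function with values in $E_a\cap\spn Q$. This is impossible, since $E_a\neq V_2$.

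Therefore $xe$ restricts to a rational function $e_a$ on $C_2$ with values in $E_a$. By Lemma \ref{poles}, there is a constant $c\neq0$ such that
\[e_a(Q)-c\,\beta_z(Q)\,b\in(E_a+\spn b)\cap\spn Q.\]
The right side is zero for general $Q$, as $E_a+\spn b\neq V_2$. So $e_a=c\,\beta_z\,b$, and this function has a pole at $b$. It follows that $xe$ is not regular at $z$. As $X$ is smooth, $xe$ has a polar curve through $z$. That curve is not $\{a\}\times C_2$, so it dominates $C_1$. This proves the claim.

If some component of $\Gamma$ dominates $C_2$, we conclude by Lemma \ref{correspondence}. Otherwise $\Gamma$ contains the $2d$ curves $C_1\times\{b_z\}$, and $2d\geq\gamma_2$ by Lemma \ref{reduction}.
\end{proof}

\subsection{Interpolation}
To produce a lift we use an elementary fact about interpolation in rank two, which is presumably well known.

\begin{lemma}\label{interpolation}
Let $C$ be a smooth connected complex curve, let $F\supset\CC$ be a field, and let $U$ be an $F$-vector space of dimension $n\geq2\ell$. Let $\iota,\phi:U\to F(C)$ be linear maps, with $\iota$ injective. Then one of the following holds.
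\begin{enumerate}
\item For general $Q_1,\dots,Q_\ell\in C(\CC)$, the $2\ell$ linear forms $\eta\mapsto\iota(\eta)(Q_j)$ and $\eta\mapsto\phi(\eta)(Q_j)$ are independent.
\item There is $\kappa\in F(C)$ such that $\ker(\phi-\kappa\iota)$ has codimension at most $\ell-1$ in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $C(\CC)$ is Zariski dense in $C_F$. Let $U(Q_1,\dots,Q_j)$ be the common kernel of the first $2j$ forms. Suppose that (1) fails, and let $r\leq\ell-1$ be the largest number of general points at which the forms are independent. Then $U(Q_1,\dots,Q_r)$ has dimension $n-2r\geq2$, and on this space the two forms at a further general point are proportional. Hence $\phi=\kappa\iota$ on it, for a unique $\kappa=\kappa(Q_1,\dots,Q_r)\in F(C)$.

If $r>0$, the spaces $U(Q_1,\dots,Q_r)$ and $U(Q_2,\dots,Q_{r+1})$ both contain $U(Q_1,\dots,Q_{r+1})$, which is nonzero. They therefore give the same $\kappa$. Replacing the points one at a time, we see that $\kappa$ is the same for all general $r$-tuples.

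Put $U_0=\ker(\phi-\kappa\iota)$. Then $U(Q_1,\dots,Q_r)$ is cut out in $U_0$ by the $r$ conditions $\iota(\eta)(Q_j)=0$. These are independent, since $\iota$ is injective, the points are general, and the common kernel is nonzero. Thus $\dim U_0=n-r$, and (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Let $F=\CC(C_1)$, so that $F(C_2)=\CC(X)$, and trivialize all line bundles over a dense open set. Let $U\subset H^0(K_2)\otimes F$ be the annihilator of $\mu$ and $\mu'$. By Lemma \ref{independent}, it has dimension $g_2-2\geq2\ell$. Choose any lift $v$ of $\theta$, and apply Lemma \ref{interpolation} with $\iota(\eta)$ and $\phi(\eta)$ the pairings of $\eta$ with $Q$ and with $v(P,Q)$.

Suppose that the second alternative holds. The annihilator of $\ker(\phi-\kappa\iota)$ in $V_2\otimes F$ extends to a subbundle $E\subset V_2\otimes\mathcal O_{C_1}$ of rank at most $\ell+1=\lfloor g_2/2\rfloor$. It contains $\mu$ and $\mu'$, and the lift $e=v-\kappa Q$ takes values in it. By Proposition \ref{points}, a general fiber $E_P$ contains $\gamma_2$ distinct points. These span a space of dimension at least $\gamma_2-1=\lceil g_2/2\rceil$. Hence $g_2$ is even, the sum of the points moves in a pencil, and its span is $E_P$. This contradicts Lemma \ref{independent}.

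The first alternative therefore holds. For general $Q_1,\dots,Q_\ell$ and $P$, the $2\ell+2$ vectors
\[\mu(P),\quad\mu'(P),\quad Q_1,\dots,Q_\ell,\quad v(P,Q_1),\dots,v(P,Q_\ell)\]
are independent. Their annihilators form a subbundle $N\subset H^0(K_2)\otimes\mathcal O_{C_1}$ of rank $g_2-2\ell-2$.

Let $\omega\in\ker\rho$. It annihilates $\ev\Pi_y$, $\ev\Pi_{y'}$ and each $V_1\otimes\spn{Q_j}$. By \eqref{mu} and \eqref{theta}, its restriction to $\{P\}\times C_2$ lies in $N_P$. Thus
\[\ker\rho\subset H^0(K_1\otimes N).\]
If $g_2$ is even, then $N=0$, and $\rank\rho=g_1(g_2-\ell)=g_1(g_2+2)/2$.

If $g_2$ is odd, then $N$ is a line bundle and the source of $\rho$ has dimension $g_1(g_2+3)/2$. Suppose that $N$ is the constant subbundle spanned by a form $\eta$. Then $\dim\ker\rho\leq g_1$, so
\[2d\geq\rank\rho\geq g_1(g_2+1)/2>2g_2-2.\]
But $\eta$ annihilates $\mu$ and $\mu'$, so by \eqref{values} and its analog for $\mu'$ it vanishes at all $2d$ points $b_z$. This is absurd. Hence $N$ is not constant, and $h^0(N^{-1})\geq2$. By (G1) we get $h^0(K_1\otimes N)\leq g_1/2$, and again $\rank\rho\geq g_1(g_2+2)/2$.
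\end{proof}

\section{Relations Supported on Two Fibers}\label{sec corank}

The dual of $\coker\rho$ is the space of \textbf{relations}
\[R=\big\{\lambda\in\Pi_y\oplus\Pi_{y'}:\ \ev\lambda\in V_1\otimes\spn{Q_1+\dots+Q_\ell}\big\}.\]
We have $\ell\geq2$ and $d\geq\gamma_2\geq\ell+2$. Theorem \ref{rank} also gives $d\geq12$.

\subsection{Linear and quadratic relations}
Use $df$ to identify $T_zX$ with $T_yY$ for each $z\in Z_y$, and fix a generator of $\bigwedge^2T_yY$. Then $\Pi_y$ becomes the algebra of functions on $Z_y$. For $Q\in C_2$, put
\[w_z(Q)=df\big(\dot z(\xi_Q)\big)\in T_yY.\]
By Lemma \ref{velocity}, $w_z$ is a vector-valued quadratic differential with a single simple pole, at $b_z$. Its residue spans the line $df(0\oplus T_{b_z}C_2)$. We write $w(Q)$ for the function $z\mapsto w_z(Q)$.

By Proposition \ref{trace}(1), $R\cap\Pi_y$ contains the constant function $1$ and the functions $w(Q_j)\wedge\partial$ for all $\partial\in T_yY$. By Proposition \ref{trace}(2), $R$ also contains
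\begin{equation}\label{quadratic}
\big(J_y(\xi_{Q_1},\xi_{Q_2}),\,-J_{y'}(\xi_{Q_1},\xi_{Q_2})\big),
\end{equation}
whose first component is $w(Q_1)\wedge w(Q_2)$.

Fix a general $\partial_0\in T_yY$ and set $t_z=w_z\wedge\partial_0$. Each $t_z$ is a quadratic differential whose only pole is a simple pole at $b_z$. The $t_z$ are therefore linearly independent, which means that the functions $t(Q):z\mapsto t_z(Q)$ span $\Pi_y$ as $Q$ varies. Hence $1,t(Q_1),\dots,t(Q_\ell)$ span a subspace $R_y\subset R$ of dimension $\ell+1$. The same construction gives $R_{y'}\subset R\cap\Pi_{y'}$.

\subsection{The last relation}
It remains to show that $R\neq R_y\oplus R_{y'}$. For this we use the following lemma.

\begin{lemma}\label{crossratio}
For general $Q,Q'\in C_2$, the product $t(Q)\,t(Q')$ is not a linear combination of $1$, $t(Q)$ and $t(Q')$.
\end{lemma}

\begin{proof}
Otherwise there are numbers $c,c',c''$, depending on $Q$ and $Q'$, with
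\[\big(t_z(Q)-c\big)\big(t_z(Q')-c'\big)=c''\qquad\text{for all }z\in Z_y.\]
The $d$ numbers $t_z(Q)$ are distinct, and so are the $t_z(Q')$. As $d>2$, we get $c''\neq0$. Thus $t(Q')$ is a M\"obius transform of $t(Q)$, and the cross-ratio of any four of the $t_z$ is a constant function on $C_2$.

Number the points of $Z_y$ from $1$ to $d$, and let $h=(t_3-t_1)/(t_3-t_2)$. This rational function has a pole at $b_1$ and a zero at $b_2$, so $\deg h\geq\gamma_2$. For $3\leq i\leq d$, there are distinct nonzero constants $c_i$ with $(t_i-t_1)/(t_i-t_2)=c_ih$. Equivalently,
\[t_1-t_2=(t_i-t_2)(1-c_ih).\]
The fiber $h^{-1}(1/c_i)$ contains neither $b_1$ nor $b_2$, and $t_i-t_2$ has at most one simple pole on it. So $t_1-t_2$ has at least $\deg h-1\geq g_2/2$ zeros on this fiber, counted with multiplicity. These $d-2$ fibers are disjoint, while $t_1-t_2$ has two simple poles and hence $4g_2-2$ zeros. Therefore $(d-2)g_2/2\leq4g_2-2$, which contradicts $d\geq12$.
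\end{proof}

\begin{proof}[Proof of Theorem \ref{corank}]
Suppose that $R=R_y\oplus R_{y'}$ for general $Q_1,\dots,Q_\ell$. Then $R_y$ contains $w(Q_1)\wedge\partial$ for every $\partial$. Projecting \eqref{quadratic} to $\Pi_y$ shows that it also contains $w(Q_1)\wedge w(Q_2)$.

Since the $t(Q)$ span $\Pi_y$, any $k$ general ones are independent modulo a given subspace of codimension at least $k$. Using $d\geq\ell+2$, we can therefore discard the points $Q_j$ on which these two functions do not depend. For general $Q$ and $Q'$ we obtain
\begin{align}
w(Q)\wedge\partial&\in\operatorname{span}\{1,t(Q)\},\label{first}\\
w(Q)\wedge w(Q')&\in\operatorname{span}\{1,t(Q),t(Q')\}.\label{second}
\end{align}

By \eqref{first}, we can write $w_z(Q)=u(Q)+t_z(Q)\,s(Q)$, with $u(Q),s(Q)\in T_yY$ independent of $z$. Thus $w_z-w_{z'}=(t_z-t_{z'})s$ for all $z,z'\in Z_y$. If $s$ took its values in a fixed line, the residues of all the $w_z$ would lie in that line, contrary to Lemma \ref{directions}. Hence $s(Q)\wedge s(Q')\neq0$ for general $Q$ and $Q'$. Now
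\[w(Q)\wedge w(Q')\equiv\big(s(Q)\wedge s(Q')\big)\,t(Q)\,t(Q')\pmod{\operatorname{span}\{1,t(Q),t(Q')\}},\]
so \eqref{second} contradicts Lemma \ref{crossratio}. We conclude that $\dim R\geq2\ell+3$.
\end{proof}

\section{The Degree of Irrationality}\label{sec final}

We now put the two estimates together.

\begin{proof}[Proof of Theorem \ref{all}]
If $f$ is not scattered, Lemma \ref{reduction} gives
\[d\geq\gamma_1\gamma_2\geq\frac{(g_1+2)(g_2+2)}4.\]
Suppose that $f$ is scattered. If one of the genera is even, number the curves so that $g_2$ is even. By Theorems \ref{rank} and \ref{corank},
\[2d=\rank\rho+\dim\coker\rho\geq\frac{g_1(g_2+2)}2+2\Big\lfloor\frac{g_2}2\Big\rfloor+1.\]
The right side equals $\frac12(g_1+2)(g_2+2)-1$ if $g_2$ is even, and $\frac12(g_1+2)(g_2+2)-2$ if $g_2$ is odd. Dividing by $2$ gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
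When both genera are even, $(g_1+2)(g_2+2)/4$ is the integer $\gamma_1\gamma_2$. Theorem \ref{all} with $Y=\PP^2$ gives $\irr(X)>\gamma_1\gamma_2-1$. The product of two pencils of minimal degree is a map $X\to\PP^1\times\PP^1$ of degree $\gamma_1\gamma_2$, so $\irr(X)=\gamma_1\gamma_2$.
\end{proof}

\end{document}
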